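\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\numberwithin{equation}{section}

\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\length}{{\rm length}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[A short proof of the vanishing of higher direct images]{A short proof of the vanishing of the higher direct images of the structure sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzistamatiou and R\"ulling showed that $R^if_*\sO_X=0$ for $i\ge 1$ whenever $f:X\to Y$ is a projective birational morphism of excellent regular schemes. We give a short proof, based on one Jacobian determinant and the cohomology of projective space. It uses neither the functor $f^!$ nor any compatibility of trace maps.
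\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of Chatzistamatiou and R\"ulling \cite[Thm.~1.1]{CR15}.

\begin{thm}\label{thm1}
If $X$ and $Y$ are excellent regular schemes and $f:X\to Y$ is projective and birational, then
\[R^if_*\sO_X=0\quad\text{for all } i\ge 1.\]
\end{thm}

For varieties in characteristic zero this is due to Hironaka \cite[p.~144]{Hi}, and for surfaces to Lipman \cite[Prop.~1.2]{Li69}. Over a perfect field it was obtained in \cite{CR11} by letting correspondences act on Hodge cohomology. Amazeen \cite{Am} extends that method to smooth schemes over an excellent Dedekind domain. For $i=1$ it is enough that $X$ be normal, see \cite{Lo} and \cite{IY}. An extension of the whole theorem to normal Cohen--Macaulay $X$ was proposed in \cite{Kov17}, but it fails by an example of Ma \cite[Ex.~3.2]{IY}. The only earlier proof of Theorem \ref{thm1} in full generality that we know of is the one in \cite{CR15}. It constructs a fundamental class $\sO_X\to f^!\sO_Y$ and a twisted base change map, and then proves a formula for the fundamental class under projective base change \cite[Thm.~1.4]{CR15}.

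We deduce Theorem \ref{thm1} from the following splitting statement instead.

\begin{thm}\label{thm2}
Let $T$ be an integral, excellent and regular scheme, and let $E\subset T$ be a regular prime divisor. Let $q:V\to T$ be a projective birational morphism with $V$ integral and normal, and let $E'\subset V$ be the strict transform of $E$. Then
\[q^*:\sO_T(-E)\to Rq_*\sO_V(-E')\]
has a left inverse in $D(T)$. In particular, $H^i(T,\sO_T(-E))\to H^i(V,\sO_V(-E'))$ is injective for all $i$.
\end{thm}

The deduction goes as follows. Take $Y$ affine, embed $X$ in $\PP^n_Y$, and let $T$ be the blow up of $\PP^n_Y$ along $X$, with exceptional divisor $E$. For $i\ge 1$, pullback to $E$ followed by the boundary map embeds $H^i(X,\sO_X)$ in $H^{i+1}(T,\sO_T(-E))$. Since $f$ is birational, the projection $E\to X$ extends to a rational map $T\dashrightarrow X$, which becomes a morphism on a suitable $V$. A class on $E'$ that comes from $X$ therefore extends to $V$, and its boundary in $H^{i+1}(V,\sO_V(-E'))$ is zero. By Theorem \ref{thm2} the class on $X$ was zero.

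This argument is the new point of the note. It needs only the \emph{existence} of a left inverse, which does not have to be canonical or compatible with composition or base change. Consequently the twisted base change map, the base change formula with its multiplicities, and the compatibilities from duality theory on which they rest all drop out. The left inverse can be written down with a Koszul complex, and no result of \cite{CR15} is used.

Several ingredients are borrowed. Passing to a projective space and blowing up to obtain a divisor are steps of \cite[Cor.~4.6, Prop.~4.7]{CR15}. Producing a trace from a Jacobian determinant goes back at least to Lipman--Sathaye \cite{LS} and Lipman--Teissier \cite{LT}. The section $\delta$ below is, up to sign, that of \cite[A.7]{BER}, and extending across codimension two on a normal scheme is the method of \cite[\S 2]{CR15}. Lemma \ref{lem-jacobian} expresses the known fact that the pair $(T,E)$ is canonical, cf.~\cite[\S 2.1]{Kol}. It takes the place of \cite[Prop.~2.3(4)]{CR15} and of the last step in the proof of \cite[Thm.~1.4]{CR15}, and we prove it directly. The form of Theorem \ref{thm2} is suggested by Kov\'acs's splitting criterion \cite{Kov00} and by the rational pairs of Koll\'ar and Kov\'acs \cite[\S 2.5]{Kol}.

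Section \ref{jacobian} bounds the Jacobian from below, Section \ref{trace} constructs a trace map, and Section \ref{proofs} contains the proofs of the two theorems.

\subsection*{Conventions}
Theorem \ref{thm1} is local on $Y$, so we take all schemes to be noetherian and separated. As in \cite{CR15}, a projective $T$-scheme is a closed subscheme of some $\PP^m_T$. We write $D(T)$ for the derived category of $\sO_T$-modules. Excellence enters only as follows: an integral scheme of finite type over an excellent scheme has finite normalization and open regular locus \cite[7.8]{EGA}. We use the cohomology of a projective bundle $\rho:Q\to T$ of relative dimension $m$ in the following form \cite[III, Thm.~5.1, Ex.~8.4]{Ha77}:
\begin{gather*}
R\rho_*\sO_Q=\sO_T,\qquad R\rho_*\Omega^m_{Q/T}[m]\cong\sO_T,\\
R\rho_*\sO_Q(j)=0 \ \text{ for } -m\le j\le -1,\qquad R^i\rho_*\sO_Q(j)=0\ \text{ for } i\ge 1,\ j\ge 0.
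\end{gather*}

\section{The Jacobian}\label{jacobian}

Recall that the cokernel of a square matrix over a discrete valuation ring has length equal to the valuation of the determinant.

\begin{lemma}\label{lem-jacobian}
Let $S$ be a regular local ring of dimension $\ge 2$ with fraction field $K$, and let $t\in\fm_S\setminus\fm_S^2$. Let $A$ be a discrete valuation ring of $K$ which dominates $S$ and is essentially of finite type over $S$, and let $v$ be its normalized valuation. Then
\[\length_A\,\Omega^1_{A/S}\ge v(t).\]
\end{lemma}

\begin{proof}
Choose $s$ such that $t,s$ are part of a regular system of parameters of $S$. Let $k\ge 0$ be the integer with $k\,v(s)<v(t)\le (k+1)\,v(s)$, and set
\[a_1=t/s^k\in\fm_A,\qquad a_2=s/a_1\in A.\]
Choose $a_3,\dots,a_r\in A$ such that $A$ is a localization of $S[a_1,\dots,a_r]$. Sending $x_j$ to $a_j$ gives $A=B/J$, where $B$ is the localization of $S[x_1,\dots,x_r]$ at the preimage of $\fm_A$. The prime $J$ corresponds to a $K$-rational point of $\mathbb{A}^r_K$, so it has height $r$. Since $B$ and $B/J$ are regular, $J$ is minimally generated by $r$ elements. It contains
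\[F_1=s^kx_1-t,\qquad F_2=x_1x_2-s.\]
Modulo $x_1\in\fm_B$ these become $-t$ and $-s$. The latter are part of a regular system of parameters of $B/x_1B$, because this ring is a localization of $S[x_2,\dots,x_r]$ at a prime over $\fm_S$. Hence $F_1,F_2$ are linearly independent in $\fm_B/\fm_B^2$, and a fortiori in $J/\fm_BJ$. By Nakayama's lemma they extend to a system of generators $F_1,\dots,F_r$ of $J$.

The module $\Omega^1_{A/S}$ is presented by the $r\times r$ matrix $(\partial F_i/\partial x_j)$ over $A$. Its first two rows are
\[(s^k,0,0,\dots,0)\qquad\text{and}\qquad(a_2,a_1,0,\dots,0),\]
so its determinant is divisible by $s^ka_1=t$.
\end{proof}

\subsection{Setup}\label{setup}
Let $T,E,V,E'$ and $q$ be as in Theorem \ref{thm2}. Let $U\subset T$ be the largest open subset over which $q$ is an isomorphism. By the valuative criterion of properness, $U$ contains all points of codimension $\le 1$. The Weil divisor
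\[N=q^*E-E'\]
on $V$ is effective, and its support maps into $E\setminus U$.

Factor $q$ as a closed immersion $V\inj Q=\PP^m_T$ followed by the projection $\rho:Q\to T$, and set $\Omega=\Omega^m_{Q/T}\cong\sO_Q(-m-1)$. We regard sheaves on $V$ as sheaves on $Q$. The generic point of $V$ is a rational point of the generic fiber of $\rho$, so $V$ has codimension $m$ in $Q$. Let $Z$ be the singular locus of $V$. It is closed, and it has codimension $\ge 2$ in $V$ because $V$ is normal. Set
\[V^\circ=V\setminus Z,\qquad Q^\circ=Q\setminus Z.\]
Note that $\rho^{-1}(U)\subset Q^\circ$. Since $V^\circ$ and $Q^\circ$ are regular, $V^\circ\inj Q^\circ$ is a regular closed immersion of codimension $m$. Let $\sI$ be its ideal sheaf, and define an invertible sheaf on $V^\circ$ by
\[\omega=\sHom\Big({\textstyle\bigwedge^m}(\sI/\sI^2),\ \Omega|_{V^\circ}\Big).\]

\begin{proposition}\label{prop-jacobian}
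There is a morphism $\sO_V(N)|_{V^\circ}\to\omega$ which is an isomorphism over $U$.
\end{proposition}

\begin{proof}
In the exact sequence
\[\sI/\sI^2\xr{d}\Omega^1_{Q/T}|_{V^\circ}\to\Omega^1_{V^\circ/T}\to 0\]
the first two terms are locally free of rank $m$. Thus $\delta=\bigwedge^m d$ is a global section of $\omega$. It generates $\omega$ over $U$, where the third term vanishes.

Let $\eta$ be the generic point of a component of $N$, and set $A=\sO_{V,\eta}$ and $S=\sO_{T,q(\eta)}$. Since $q(\eta)\in E\setminus U$, we have $\dim S\ge 2$. Since $E$ is regular, its local equation $t$ lies in $\fm_S\setminus\fm_S^2$. The multiplicity of $N$ at $\eta$ is $v(t)$, and $\delta$ vanishes at $\eta$ to order $\length_A\,\Omega^1_{A/S}$. Lemma \ref{lem-jacobian} therefore gives ${\rm div}(\delta)\ge N|_{V^\circ}$, and multiplication by $\delta$ is the required morphism.
\end{proof}

\section{The trace map}\label{trace}

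We keep the notation of \ref{setup}.

\begin{proposition}\label{prop-trace}
Let $\sF$ be a coherent sheaf on $V$, and let $\varphi:\sF|_{V^\circ}\to\omega$ be a morphism which is an isomorphism over $U$. Then there is a morphism $\tau:Rq_*\sF\to\sO_T$ in $D(T)$ which is an isomorphism over $U$.
\end{proposition}

\begin{proof}
{\em Step 1: Construction on $Q^\circ$.}
For the regular immersion $V^\circ\inj Q^\circ$, the Koszul complex shows that $\mathcal{E}xt^j_{Q^\circ}(\sO_{V^\circ},\Omega|_{Q^\circ})$ is isomorphic to $\omega$ for $j=m$ and is zero otherwise \cite[III, Prop.~7.2]{Ha66}. Let $\epsilon:R\sHom_Q(\sO_V,\Omega)\to\Omega$ be induced by $\sO_Q\to\sO_V$. In $D(Q^\circ)$ we obtain
\[\gamma^\circ:\ \sF|_{Q^\circ}\xr{\varphi}\omega\cong R\sHom_Q(\sO_V,\Omega)[m]|_{Q^\circ}\xr{\epsilon[m]}\Omega[m]|_{Q^\circ}.\]

{\em Step 2: Extension to $Q$.}
At every point of $Z$ the local ring of $Q$ is regular of dimension $\ge m+2$, so $\Omega$ has depth $\ge m+2$ there. Local cohomology vanishes below the depth \cite[Thm.~3.8]{Ha67}, that is, $\mathcal{H}^j_Z(\Omega)=0$ for $j\le m+1$. Let $u:Q^\circ\inj Q$ be the inclusion. In the distinguished triangle
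\[\Omega[m]\to Ru_*u^*\Omega[m]\to R\underline{\Gamma}_Z\Omega[m+1]\xr{+1}\]
the third term has cohomology only in degrees $\ge 1$, so every morphism from the sheaf $\sF$ to it is zero. Hence
\[\Hom_{D(Q)}(\sF,\Omega[m])\to\Hom_{D(Q)}(\sF,Ru_*u^*\Omega[m])=\Hom_{D(Q^\circ)}(u^*\sF,u^*\Omega[m])\]
is surjective, and $\gamma^\circ$ extends to $\gamma:\sF\to\Omega[m]$. We define
\[\tau:\ Rq_*\sF=R\rho_*\sF\xr{R\rho_*(\gamma)}R\rho_*\Omega[m]\cong\sO_T.\]

{\em Step 3: Restriction to $U$.}
Over $U$ we have $\gamma=\gamma^\circ$, and $\varphi$ is an isomorphism. It remains to see that $R\rho_*(\epsilon)$ is an isomorphism over $U$. There $V$ is a section of $\rho$. Locally on $U$ it is given by $y_1=\dots=y_m=0$ for suitable homogeneous coordinates $y_0,\dots,y_m$. By the Koszul resolution, $R\sHom_Q(\sO_V,\Omega)$ is then represented by a complex
\[\Omega\to\Omega(1)^{\oplus m}\to\Omega(2)^{\oplus\binom m2}\to\dots\to\Omega(m),\]
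and $\epsilon$ is the projection onto the first term. All other terms are killed by $R\rho_*$, because $\Omega(j)\cong\sO_Q(j-m-1)$ and $1\le j\le m$.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Propositions \ref{prop-jacobian} and \ref{prop-trace} give a morphism $\tau:Rq_*\sO_V(N)\to\sO_T$ which is an isomorphism over $U$. The composition
\[\sO_T\to Rq_*\sO_V(N)\xr{\tau}\sO_T\]
is multiplication by a function $c\in H^0(T,\sO_T)$. Both arrows are isomorphisms over $U$, so $c$ is a unit at all points of codimension $\le 1$. By Krull's principal ideal theorem $c$ is a unit, and $c^{-1}\tau$ is a left inverse of the first arrow. Now tensor with $\sO_T(-E)$, and use the projection formula together with $\sO_V(N)\otimes q^*\sO_T(-E)=\sO_V(-E')$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
We may assume that $Y$ is affine and integral. Then $X$ is integral, and we have to show that $H^i(X,\sO_X)=0$ for $i\ge 1$.

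{\em Step 1: The blow up.}
Choose a closed $Y$-immersion $X\inj P=\PP^n_Y$ with $n\ge 1$. As $X$ and $P$ are regular, it is a regular immersion, of codimension $n$. Let $\pi:T\to P$ be the blow up along $X$. The exceptional divisor $E$ is a $\PP^{n-1}$-bundle $e:E\to X$, so it is integral and regular. The scheme $T$ is integral and excellent. It is regular, because $E$ is a regular Cartier divisor with complement $P\setminus X$.

We recall why $R\pi_*\sO_T=\sO_P$. The sheaf $\sO_T(-E)$ is $\pi$-ample, so $R^i\pi_*\sO_T(-jE)=0$ for $i\ge 1$ and $j\gg 0$. The exact sequences
\[0\to\sO_T(-(j+1)E)\to\sO_T(-jE)\to\sO_E(j)\to 0\]
give the same for all $j\ge 0$ by descending induction, and $\pi_*\sO_T=\sO_P$ since $P$ is normal. Thus, for $i\ge 1$,
\begin{equation}\label{eq-blowup}
H^i(T,\sO_T)=H^i(P,\sO_P)=0\qquad\text{and}\qquad e^*:H^i(X,\sO_X)\xr{\simeq}H^i(E,\sO_E).
\end{equation}

{\em Step 2: Extending $e$.}
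Let $Y_0\subset Y$ be a dense open subset over which $f$ is an isomorphism, and let $T_0$ be its preimage in $T$. The projection $X\times_YT\to T$ is an isomorphism over $T_0$. Let $V$ be the normalization of the reduced closure of $T_0$ in $X\times_YT$, with its two $Y$-morphisms
\[h:V\to X,\qquad q:V\to T.\]
Then $q$ is birational. As $V$ is finite over $X\times_YT$ and $Y$ is affine, $V$ has a closed immersion into some $\PP^m_Y$, and hence into $\PP^m_T$. So Theorem \ref{thm2} applies to $q$.

Let $E'\subset V$ be the strict transform of $E$, and let $q_E:E'\to E$ be the restriction of $q$. We have
\begin{equation}\label{eq-extends}
h|_{E'}=e\circ q_E.
\end{equation}
Indeed, both sides are $Y$-morphisms $E'\to X$, so they agree over $Y_0$. The preimage of $Y_0$ is dense in the integral scheme $E'$, since $E'\to E\to X\to Y$ is surjective. As $X$ is separated, they agree everywhere.

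{\em Step 3: The boundary map.}
Let $i\ge 1$. The ideal sheaf sequences of $E\subset T$ and $E'\subset V$ give a commutative diagram with exact rows
\[\xymatrix{
H^i(T,\sO_T)\ar[r]\ar[d] & H^i(E,\sO_E)\ar[r]^-{\partial}\ar[d]^{q_E^*} & H^{i+1}(T,\sO_T(-E))\ar[d]^{q^*}\\
H^i(V,\sO_V)\ar[r] & H^i(E',\sO_{E'})\ar[r]^-{\partial'} & H^{i+1}(V,\sO_V(-E')).
}\]
For $\alpha\in H^i(X,\sO_X)$, equation \eqref{eq-extends} and the exactness of the lower row give
\[q^*\partial(e^*\alpha)=\partial'(q_E^*e^*\alpha)=\partial'\big((h^*\alpha)|_{E'}\big)=0.\]
The map $q^*$ is injective by Theorem \ref{thm2}, and $\partial$ and $e^*$ are injective by \eqref{eq-blowup}. Hence $\alpha=0$.
\end{proof}

\end{document}
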